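# Crosstalk-Free Control of Spin Qubits with an Electron Beam and a Resonator, and Its Minimum Electron Dose

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron beam can drive a spin qubit, but it must keep a distance $h$ from the sample, and its magnetic field rotates all qubits within that distance almost equally. We show that a uniform resonator field removes this limit on resolution. For a chain of identical spins with spacing $a\le h/2$, we construct arbitrary single-qubit gates with exactly zero crosstalk, for any chain length. They use fewer than $8N_*$ electrons, where $N_*=2\pi h^2/(r_ea)$ and $r_e$ is the classical electron radius. Cancelling the field linearly instead needs a dose exponential in $h/a$. We also prove that $N_*$ is a sharp threshold for long chains at large $h/a$. A dose $(1+o(1))N_*$ makes the total crosstalk tend to zero, and no protocol with a classical resonator field achieves this with a fixed fraction less, whatever the rotation angle. Shot noise adds an error below $32\pi r_e/a$ per qubit, independent of $h$.

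## I. Introduction

A quantum processor must be able to rotate one qubit while the others stay unchanged. This is difficult for spin qubits, because the magnetic field that drives one spin extends over its neighbors.

Rätzel *et al.* [1] proposed driving spins with the near field of a klystron-modulated electron beam. They sharpened the field by moving the beam, and estimated that qubits about $2h$ apart could be resolved. Yasini, Shaterzadeh-Yazdi and Mohammad Taheri [2] added a resonator, with individual control as the goal. They reported nearly twice as many Rabi oscillations and reduced decoherence, but their model contains one qubit and so does not determine crosstalk. Experiments have since taken first steps toward beam-driven control [3,4], and Grzesik *et al.* [5] have shown theoretically that a cavity can greatly enhance the coupling. That enhancement is shared by all qubits in the mode. Meanwhile, sample damage has restricted $h$ to about 10 μm [4,5], far above typical solid-state qubit spacings.

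In this paper, we solve the addressing problem for the beam–resonator system when $h$ exceeds the spacing $a$. The cost of a gate is its *dose* $N$, the mean number of electrons used. At fixed current, the dose is proportional to the exposure time. We obtain three main results.

1. Any single-qubit gate can be performed with exactly zero crosstalk and $N<8N_*$, however long the chain is (Theorem 2).
2. For large $h/a$, a dose $(1+o(1))N_*$ suffices for vanishing total crosstalk (Theorem 3).
3. The constant in $N_*$ cannot be reduced (Theorem 4).

We build on earlier work on selective pulses. Narrowband composite pulses [6,7] and their optimal polynomial versions [8] suppress crosstalk over a band of couplings. Their length grows with the required accuracy, and their analytic response cannot vanish on a whole band. Individual spectators can be protected by synchronizing their rotations [9]. Linear cancellation has been studied for arrays of current lines [10]. Leu *et al.* [11] find addressing sequences numerically, with a pulse number linear in the register size. Global microwave pulses have been combined with local shifts and echoes in optical lattices [12], and time-optimal selective control has been studied for two spins [13].

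Our tools include Shinnar–Le Roux synthesis [8,14], the Dolph–Chebyshev window [15], the group commutator as a logical AND [16], and a periodicity argument of the kind introduced by Szegő [17]. To our knowledge, the exact gates at a length-independent dose and the sharp threshold are new.

Section II describes the beam and the resonator. Section III gives the model and the elementary pulse sequences. Section IV contains the results and their proofs, Sec. V discusses them, and Sec. VI concludes.

## II. Background: Constituent Elements of the Scheme

### A. Electron beam

The qubits lie on the $x$ axis at $x_j=ja$. The index $j$ runs over a finite set of consecutive integers, and $j=0$ is the target. The beam travels along $y$ and crosses the $xz$ plane at $(u,v)$, with $|v|\ge h$.

The time-integrated field of one electron at distance $r$ is azimuthal and has magnitude $\mu_0e/2\pi r$. A spin with $g=2$ at position $x$ therefore receives a rotation vector $\mathbf k=(k_x,0,k_z)$ which, up to an overall sign, is given by

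$$
k_z+ik_x=\frac{\kappa}{x-w},\qquad w=u+iv,\qquad \kappa=2r_e\simeq5.64\ \text{fm}. \tag{1}
$$

We define

$$
H=\frac ha,\qquad \delta=\frac{\kappa a}{h^2},\qquad N_*=\frac{4\pi}{\delta}=4\pi H\,\frac h\kappa . \tag{2}
$$

Equation (1) gives $|\mathbf k|\le\kappa/h$. It also shows that the vectors $\mathbf k$ of adjacent qubits differ by at most $\delta$.

### B. Resonator

A microwave mode varies over its wavelength, which is much longer than the register. The resonator and the bias field therefore apply the same rotation to every qubit. We call such rotations *global*. The mean field that the beam excites in the resonator is global as well.

## III. Modelling the Scheme

### A. Basic assumptions

The qubits are identical, noninteracting spins $1/2$ at known positions. The beam is thin and straight, and its current and position can be varied at will. Global rotations are ideal and may be arbitrarily fast.

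We treat the beam by its mean current and the resonator field as classical. Sections IV D and IV E consider a quantum resonator and shot noise, respectively.

### B. Theoretical model

With $\hbar=1$, qubit $j$ evolves under

$$
\hat{\mathcal H}_j(t)=\tfrac12\big[\boldsymbol\Omega(t)+\nu(t)\,G(t)\,\mathbf k(x_j;w(t))\big]\cdot\boldsymbol\sigma . \tag{3}
$$

Here $\boldsymbol\Omega$ is the global field, $\nu\ge0$ is the electron flux, and the dose is $N=\int\nu\,dt$. The real matrix $G$ satisfies $\|G\|\le1$. It is the identity in the laboratory frame. In the frame rotating with a strong bias field, the secular approximation makes $G$ the projector onto the bias axis.

Our lower bounds hold for all $\boldsymbol\Omega,\nu,w$ and $G$, so they include klystron modulation. Our constructions use only global rotations and *exposures*, during which the beam is on and the bias lies along $z$ or $x$.

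Write $Z(\alpha)=e^{-i\alpha\sigma_z/2}$. Up to global rotations, an exposure of dose $n$ applies $Z(np_j)$ to qubit $j$. For the beam at $(0,h)$, the two bias directions give the *signals*

$$
p_j=\delta\lambda_j,\qquad \lambda_j=\frac{j}{1+j^2/H^2}\qquad(\text{bias along }z), \tag{4}
$$

$$
p_j=-\frac\kappa h\,\frac{j^2}{j^2+H^2}\qquad(\text{bias along }x). \tag{5}
$$

In Eq. (5), the target's rotation has been subtracted globally. Global $\pi$ pulses reverse the sign of an exposure, so every sequence can be inverted at the same dose.

Let $\angle(U,U')\in[0,\pi]$ be the rotation angle of $U'^\dagger U$. This is a bi-invariant metric on gates modulo phase. Every nontrivial gate is globally conjugate to some $Z(\theta)$ with $0<\theta\le\pi$, so we take this as the desired gate.

If a protocol applies $U_j$ to qubit $j$, its errors are $e_0=\angle(U_0,Z(\theta))$ and $e_j=\angle(U_j,1)$ for $j\ne0$. The total error $E=\sum_je_j$ bounds the diamond distance from the ideal operation on the whole register. A gate is *exact* if $E=0$.

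### C. Elementary pulse sequences

**Lemma 1** (synthesis [8,14]). *Let $Q(p)=\sum_{l=-d}^{d}c_le^{ilnp}$ satisfy $|Q|\le1$ for real $p$. Then $2d$ exposures of dose $n$, interleaved with global rotations, give a sequence $V$ with $|(V_j)_{21}|=|Q(p_j)|$.*

*Proof.* Put $\zeta=e^{inp}$. The Fejér–Riesz theorem gives a polynomial $P$ of degree at most $2d$ with $|P|^2+|Q|^2=1$ on the unit circle. So $\psi=(P,\zeta^dQ)$ is a vector polynomial of unit norm there.

Its coefficients of $\zeta^0$ and $\zeta^{2d}$ are therefore orthogonal. Choose $R\in SU(2)$ that aligns them with $(1,0)$ and $(0,1)$, respectively. Then $\mathrm{diag}(1,\zeta^{-1})R\psi$ has unit norm and degree at most $2d-1$. Repeating this step reduces $\psi$ to a constant. Since $\mathrm{diag}(1,\zeta)\propto Z(np)$, reversing the steps gives a sequence whose first column is $\psi$, up to a phase. ∎

We will use the Dolph–Chebyshev window. Let $0<p_{\rm c}<\kappa/h$ and $n\le\pi h/\kappa$, and let $T_{2d}$ be the Chebyshev polynomial. The function

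$$
Q_{\rm w}(p)=\frac{T_{2d}\big(\cos(np/2)/\cos(np_{\rm c}/2)\big)}{T_{2d}\big(1/\cos(np_{\rm c}/2)\big)}
$$

satisfies Lemma 1 with dose $N_{\rm w}=2dn$, and $Q_{\rm w}(0)=1$. Since $\sec y\ge\cosh y$ on $[0,\pi/2)$, its denominator is at least $\cosh(N_{\rm w}p_{\rm c}/2)$. Hence

$$
|Q_{\rm w}(p)|\le2e^{-N_{\rm w}p_{\rm c}/2}\qquad\text{for }p_{\rm c}\le|p|\le\kappa/h. \tag{6}
$$

**Lemma 2** (commutator). *Let $V\in SU(2)$, $b=|V_{21}|$ and $C=V^\dagger Z(-\alpha)VZ(\alpha)$. Then $\angle(C,1)\le2|\alpha|b$. If $b=1$, then $C=Z(2\alpha)$.*

*Proof.* The gate $V^\dagger Z(\alpha)V$ is a rotation by $\alpha$ about an axis $\mathbf n$ with $n_z=1-2b^2$. Thus $|\mathbf n-\mathbf e_z|=2b$. Rotations by $\alpha$ about $\mathbf n$ and $\mathbf e_z$ differ by an angle at most $|\alpha||\mathbf n-\mathbf e_z|$. If $b=1$, then $\mathbf n=-\mathbf e_z$. ∎

**Lemma 3** (beam sweeps). *Let $g_j=e^{-j^2/2H^2}$.*

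*(a) The rotations $Z(\phi g_j)$ can be applied to all qubits with dose at most $2.1|\phi|\,h/\kappa$.*

*(b) Any one qubit can be rotated by $\phi$ about any axis, with no effect on the others, with dose at most $2.1|\phi|\,(h/\kappa)\,e^{\pi H}/(\pi H)$.*

*Proof.* Take the bias along $x$, and sweep the beam along $v=h$ with signed dose density $\mu(u)$. The rotation angle is the convolution of $\mu$ with $\kappa h/(x^2+h^2)$, whose Fourier transform is $\pi\kappa e^{-h|q|}$.

To obtain the profile $\phi\,e^{-x^2/2h^2}\cos q_0x$, take the real part of the function $\mu$ with transform

$$
\hat\mu(q)=\frac{\phi\sqrt{2\pi}\,h}{\pi\kappa}\,e^{-h^2(q-q_0)^2/2+h|q|}.
$$

This transform is continuous. On each half-line it is a Gaussian $Ae^{-h^2(q-c)^2/2}$ with

$$
|A|\le A_0=\frac{|\phi|\sqrt{2\pi e}\,h}{\pi\kappa}\,e^{h|q_0|}.
$$

Therefore $\|\hat\mu\|_2^2\le2\sqrt\pi A_0^2/h$ and $\|\hat\mu'\|_2^2\le\sqrt\pi A_0^2h$. The Carlson–Beurling inequality $\|\mu\|_1^2\le\|\hat\mu\|_2\|\hat\mu'\|_2$ gives

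$$
\|\mu\|_1\le(2\pi)^{1/4}A_0\le2.1|\phi|\,e^{h|q_0|}\,h/\kappa .
$$

Part (a) is the case $q_0=0$. For part (b), average over $q_0\in[0,\pi/a]$. The cosine becomes $\sin(\pi x/a)/(\pi x/a)$, which equals 1 at $x=0$ and vanishes at all other sites. The average of $e^{hq_0}$ is less than $e^{\pi H}/(\pi H)$. Translating the sweep selects the qubit, and global rotations select the axis. ∎

## IV. Results

### A. Exact gates

We first protect the $m$ nearest qubits on each side of the target.

**Theorem 1.** *For each integer $1\le m\le H$, there is a protocol with $e_j=0$ for all $|j|\le m$ and dose*

$$
N=N_*\,\frac{2m}{2m+1}\Big(1+\frac{m^2}{H^2}\Big). \tag{7}
$$

*Proof.* Use the signal (4), and set

$$
n=\frac{2\pi(1+m^2/H^2)}{(2m+1)\delta},\qquad
Q_m(p)=\prod_{j=1}^m\left[1-\frac{\sin^2(np/2)}{\sin^2(n\delta\lambda_j/2)}\right].
$$

This is a trigonometric polynomial of degree $m$ in $np$. It equals 1 at the target and vanishes at the sites $0<|j|\le m$. To apply Lemma 1, we must show that $|Q_m|\le1$.

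Let $t_j=2\pi j/(2m+1)$, and define

$$
\chi(t)=t\,\frac{1+m^2/H^2}{1+(mt/t_m)^2/H^2}\quad(0\le t\le t_m),\qquad \chi(t)=t\quad(t_m\le t\le\pi).
$$

Then $\chi(t_j)=n\delta\lambda_j$. Because $m\le H$, the function $\chi$ is an increasing bijection of $[0,\pi]$. It also satisfies $\chi\ge t$ and $\chi'\le\chi/t$. Since $y\cot y$ decreases on $(0,\pi/2]$,

$$
0\le\frac{d}{dt}\ln\sin\frac\chi2\le\frac{\chi}{2t}\cot\frac\chi2\le\frac12\cot\frac t2=\frac d{dt}\ln\sin\frac t2 .
$$

It follows that $\sin^2[\chi(t)/2]/\sin^2[\chi(t_j)/2]$ lies between 1 and $\sin^2(t/2)/\sin^2(t_j/2)$. Comparing factor by factor with the Dirichlet kernel,

$$
|Q_m(\chi(t)/n)|\le\prod_{j=1}^m\left|1-\frac{\sin^2(t/2)}{\sin^2(t_j/2)}\right|
=\left|\frac{\sin[(2m+1)t/2]}{(2m+1)\sin(t/2)}\right|\le1 .
$$

As $Q_m$ is even and has period $2\pi/n$, this bounds it everywhere.

Lemma 1 now gives a sequence $V$ of dose $2mn$ that flips the target and is diagonal on the protected neighbors. Apply $V^\dagger Z(-\theta/2)VZ(\theta/2)$, where the $Z$ rotations are global. By Lemma 2, the target receives $Z(\theta)$ and the protected neighbors receive the identity. The dose is $4mn$, which is Eq. (7). ∎

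This construction fails on long chains. The signal (4) tends to zero at large distance, so remote qubits look like the target. We distinguish them with the second signal.

**Theorem 2.** *If $h\ge2a$, every single-qubit gate can be performed exactly, on a chain of any length, with $N<8N_*$.*

*Proof.* Put $m=\lfloor H\rfloor$. The protocol has four steps.

*Near qubits.* By Theorem 1, there is a sequence $S$ that rotates the target by $\pi$ about $x$ and acts as the identity for $0<|j|\le m$. Its dose is at most $2N_*[1-1/(2m+1)]$. Its action on the other qubits does not matter.

*Far qubits.* Apply Lemma 1 to the signal (5) and the window $Q_{\rm w}$, with $p_{\rm c}=\kappa/2h$ and $N_{\rm w}=N_*$. Call the resulting sequence $V$. It flips the target. For $|j|>m$ we have $p_{\rm c}<|p_j|<\kappa/h$, so Eq. (6) gives $|(V_j)_{21}|\le2e^{-\pi H}$.

Let $\Gamma_j=Z(\theta g_j/4)$, produced by Lemma 3(a), and set $W=V^\dagger\Gamma^\dagger V\Gamma$. By Lemma 2,

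$$
W_0=Z(\theta/2),\qquad \angle(W_j,1)\le\pi g_je^{-\pi H}\quad(|j|>m).
$$

*Combination.* Apply $U=S^\dagger W^\dagger SW$. The target receives $Z(\theta)$. For $0<|j|\le m$ we have $S_j=1$, so $U_j=1$ whatever $W_j$ is. For $|j|>m$, the triangle inequality gives $e_j\le2\angle(W_j,1)$ whatever $S_j$ is. Since $\sum_{j\ne0}g_j\le\sqrt{2\pi}H$,

$$
E\le(2\pi)^{3/2}He^{-\pi H}.
$$

*Removal of the remainder.* Each residual rotation $U_j$ is known. Undo each one with Lemma 3(b). The exponential cost of that lemma is cancelled by the smallness of $E$, and the total correction dose is at most $4.2\sqrt{2\pi}\,h/\kappa<10.6\,h/\kappa$. The gate is now exact.

Counting inverses, the protocol uses $S$ twice, $V$ four times and $\Gamma$ four times. The uses of $\Gamma$ cost at most $2.1\pi h/\kappa<6.6\,h/\kappa$. With $h/\kappa=N_*/(4\pi H)$,

$$
\frac N{N_*}\le8-\frac4{2m+1}+\frac{1.37}{H}.
$$

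For $H\ge2$ we have $4/(2m+1)\ge1.6/H$, so $N<8N_*$. ∎

**Corollary.** *Consider a square array of any size in the $xy$ plane, with $h\ge2a$. If the beam can travel along either $x$ or $y$, every single-qubit gate can be performed exactly with $N<32N_*$.*

*Proof.* A beam along $y$ acts identically on all qubits of a column. Theorem 2 therefore gives a $\pi$ rotation about $x$ on one column alone. Likewise, a beam along $x$ gives $Z(\theta/2)$ on one row alone. Their commutator is $Z(\theta)$ at the intersection and the identity elsewhere. ∎

### B. Reaching the threshold dose

If a small error is allowed, the factor 8 can be removed.

**Theorem 3.** *For each integer $1\le m\le H$ and each $L>0$, there is a protocol that satisfies, on a chain of any length,*

$$
\frac N{N_*}\le\Big(1+\frac{m^2}{H^2}\Big)\Big(1+\frac L{\pi m}\Big)+\frac{0.53}H,\qquad
E\le16H\big(e^{-L}+e^{-H^2/2m^2}\big).
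$$

*In particular, $m=\lfloor H^{4/5}\rfloor$ and $L=H^{2/5}/2$ give*

$$
N\le\big[1+O(H^{-2/5})\big]N_*,\qquad E\le32H\exp(-H^{2/5}/2).
$$

*Proof.* Use the signal (4), and take $n$ and $Q_m$ from Theorem 1. Choose a window with $p_{\rm c}=\delta\lambda_m$ and step $n/r$, where $r$ is a large integer. Let its dose be $2L/p_{\rm c}$, rounded up to a multiple of $2n/r$.

The product $Q_mQ_{\rm w}$ satisfies Lemma 1 with step $n/r$. It gives a sequence $V$ of dose $2mn+N_{\rm w}$. Apply $V^\dagger\Gamma^\dagger V\Gamma$ with $\Gamma_j=Z(\theta g_j/2)$.

The two uses of $\Gamma$ cost at most $0.53N_*/H$. Apart from rounding, the two uses of $V$ cost

$$
N_*\Big(1+\frac{m^2}{H^2}\Big)\Big(\frac{2m}{2m+1}+\frac L{\pi m}\Big).
$$

For $r\ge2$, the rounding is absorbed by replacing $2m/(2m+1)$ with 1.

By Lemma 2, $e_0=0$, and $e_j\le\pi g_j|Q_m(p_j)Q_{\rm w}(p_j)|$ for $j\neq0$. There are three ranges of $j$.

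- For $0<|j|\le m$, the error is zero.
- For $m<|j|\le H^2/m$, we have $|\lambda_j|\ge\lambda_m$. By Eq. (6), these sites contribute at most $(2\pi)^{3/2}He^{-L}$.
- With $J=H^2/m$, the remaining sites contribute at most
$$
2\pi\sum_{j>J}g_j\le2\pi\Big(1+\frac{H^2}{J}\Big)e^{-J^2/2H^2}=2\pi(1+m)e^{-H^2/2m^2}.
$$

Both prefactors are less than $16H$. ∎

### C. Optimality of the threshold

The lower bound rests on a rigidity property of entire functions, related to Szegő's theorem on sequences with finitely many values [17].

**Lemma 4.** *Fix $\tau<2\pi$. Let $\mathcal F$ be the set of entire functions $f$ that are real on the real axis, satisfy $|f(z)|\le e^{\tau|\mathrm{Im}\,z|}$, and have $f(j)=\pm1$ at every integer $j\ge1$. Then every $f\in\mathcal F$ has $f(0)=\pm1$.*

*Proof.* The set $\mathcal F$ is invariant under $f(z)\mapsto f(z+1)$. By Montel's theorem, it is compact under locally uniform convergence.

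*Uniqueness.* Suppose $f,\tilde f\in\mathcal F$ agree at all large integers. Both are bounded by 1 on the real axis, so their derivatives vanish at the positive integers. Thus $D=(f-\tilde f)/\sin^2\pi z$ is holomorphic in a half-plane $\mathrm{Re}\,z\ge c$, with $c$ a half-integer.

Outside discs of radius $1/4$ about the integers, $|\sin\pi z|$ is at least a constant times $e^{\pi|\mathrm{Im}\,z|}$. So $D$ is bounded there, and the maximum principle bounds it inside the discs. On the boundary line, $|D(c+iy)|\le8e^{-(2\pi-\tau)|y|}$.

A nonzero bounded holomorphic function on a half-plane satisfies $\int\ln|D(c+iy)|\,(1+y^2)^{-1}dy>-\infty$ [18]. Hence $D=0$ and $f=\tilde f$.

*Finite memory.* There is an $\ell$ such that, within $\mathcal F$, the values $f(2),\dots,f(\ell+1)$ determine $f(1)$. Otherwise, compactness would give two functions that agree at all $j\ge2$ and differ at $j=1$, contradicting uniqueness.

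*Periodicity.* Among any $2^\ell+1$ consecutive blocks of $\ell$ values of $f$, two coincide, at some offset $1\le s\le2^\ell$. Finite memory propagates the equality $f(j+s)=f(j)$ from these blocks down to $j=1$. The blocks can be taken arbitrarily far out, and some offset $s$ occurs infinitely often. For that $s$, the equality holds for all $j\ge1$. Uniqueness gives $f(z+s)=f(z)$, so $f(0)=f(s)=\pm1$. ∎

**Theorem 4.** *For each $0<\theta\le\pi$ and $0<\eta<1$, there are $\varepsilon_0>0$, $H_0$ and $M_0$ with the following property. If $H\ge H_0$ and the chain contains the sites $0,\dots,M_0$, then every protocol of the form (3) with $e_0,\dots,e_{M_0}\le\varepsilon_0$ has $N\ge(1-\eta)N_*$.*

*Proof.* Let $U(x)\in SU(2)$ be the propagator for a spin at an arbitrary real position $x$. The components of $\mathbf k$ are rational in $x$, with poles at $w$ and $\bar w$. So $U$ extends holomorphically to $\xi=x+iy$ with $|y|<h$. Equation (1) gives

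$$
|\mathrm{Im}\,\mathbf k(\xi)|=\frac\kappa2\left|\frac1{\xi-w}-\frac1{\bar\xi-w}\right|
=\frac{\kappa|y|}{|\xi-w||\bar\xi-w|}\le\frac{\kappa|y|}{h^2-y^2}.
$$

Only the anti-Hermitian part of Eq. (3) changes norms, and that part does not contain $\boldsymbol\Omega$. Hence $\|U(\xi)\|\le\exp\big(\frac12\int\nu\,|\mathrm{Im}\,\mathbf k|\,dt\big)$. The function $f(z)=\frac12\mathrm{Tr}\,U(az)$ is real on the real axis and obeys

$$
|f(z)|\le\exp\left[\frac{2\pi N}{N_*}\,\frac{|\mathrm{Im}\,z|}{1-(\mathrm{Im}\,z)^2/H^2}\right],\qquad|\mathrm{Im}\,z|<H. \tag{8}
$$

Suppose the theorem is false. Then there is a sequence of protocols with $N<(1-\eta)N_*$ and $H\to\infty$, along which $e_j\to0$ for every $j\ge0$.

By Eq. (8) and Montel's theorem, a subsequence of the functions $f$ converges to an entire function bounded by $e^{2\pi(1-\eta)|\mathrm{Im}\,z|}$. The limit is real on the real axis and has $|f(j)|=1$ for all $j\ge1$. However, $|f(0)|=\cos(\theta/2)<1$, which contradicts Lemma 4. ∎

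Theorems 3 and 4 show that $N_*$ is the asymptotic cost of addressing. It does not depend on the angle: a small rotation with vanishing crosstalk costs as much as a spin flip.

### D. Linear cancellation and quantum resonators

The next two bounds hold at every $H$. The first covers all ways of sharpening the field by superposing beam positions about a fixed rotation axis.

**Proposition 1.** *Suppose all rotations in an exact protocol are about one axis, and the chain contains the sites $0,\dots,K$, with $K\ge1$. Then $N\ge\theta\,(h/\kappa)\,H^K/K!$. For $K=\lfloor H\rfloor$, this bound is $N_*e^{H-O(\ln H)}$ at fixed $\theta$.*

*Proof.* The net angle at site $j$ is a constant plus an integral that is linear in $\mathbf k(x_j)$. For an exact gate, its $K$th finite difference over these sites equals $\pm\theta$ modulo $2\pi$. The magnitude of that difference is therefore at least $\theta$. By Eq. (1), each electron contributes at most

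$$
\frac{\kappa\,K!\,a^K}{\prod_{j=0}^K|x_j-w|}\le\frac\kappa h\,\frac{K!}{H^K}.
$$

The last claim follows from Stirling's formula. ∎

**Proposition 2.** *Let the resonator be an arbitrary driven and damped quantum system, which may couple to the beam. Suppose that, apart from the near-field terms of Eq. (3), the Hamiltonian and all Lindblad operators commute with the exchange of qubits 0 and 1. Then an exact gate needs $N\ge\theta N_*/4\pi$.*

*Proof.* Prepare the two qubits in the singlet state, and let $P_T$ be their triplet population. The only term that changes $P_T$ is

$$
\tfrac\nu4\,G\big[\mathbf k(x_0)-\mathbf k(x_1)\big]\cdot(\boldsymbol\sigma_0-\boldsymbol\sigma_1),
$$

whose norm is at most $\nu\delta/2$. The Cauchy–Schwarz inequality gives $|\dot P_T|\le\nu\delta\sqrt{P_T(1-P_T)}$. Integrating, $\arcsin\sqrt{P_T}\le N\delta/2$. The ideal gate produces $P_T=\sin^2(\theta/2)$, so $N\ge\theta/\delta$. ∎

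Thus cavity enhancement by a uniform mode cannot improve the scaling $h^2/(r_ea)$.

### E. Decoherence

For Poissonian arrivals, the laboratory-frame state of one qubit obeys the Lindblad equation

$$
\dot\rho=-\tfrac i2[\boldsymbol\Omega\cdot\boldsymbol\sigma,\rho]+\nu\big(e^{-iA}\rho\,e^{iA}-\rho\big),\qquad A=\tfrac12\mathbf k\cdot\boldsymbol\sigma. \tag{9}
$$

Its first-order term in $A$ reproduces Eq. (3). By Taylor's theorem, the remainder of the generator has diamond norm at most $\nu(2\|A\|)^2/2\le\nu\kappa^2/2h^2$. Both evolutions are contractive, so Duhamel's formula bounds the diamond distance between them by

$$
\frac{N\kappa^2}{2h^2}=\frac{4\pi r_e}{a}\,\frac N{N_*}. \tag{10}
$$

The bound holds for every $\boldsymbol\Omega(t)$, so it also holds in the secular limit. For the exact gate it is below $32\pi r_e/a$, which is less than $10^{-5}$ at $a=30$ nm.

Unknown static detunings can be removed by a spin echo, as in Ref. [12]. They commute with an exposure, since both are rotations about the bias axis. Follow each exposure by a global $\pi$ pulse, an equal delay with the beam off, and the inverse pulse. This cancels every qubit's detuning exactly, at no extra dose and twice the duration.

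## V. Discussion

Table I evaluates the bounds for a $\pi$ rotation on a long chain of $g=2$ spins. It uses the beam of the potassium example in Ref. [1], with current 100 μA and $h=250$ μm. The field profiles of Ref. [1] resolve spacings of order $h$, whereas Theorem 2 applies at arbitrarily smaller spacings.

**Table I.** Exposure times $N/\nu$ obtained from the formulas above.

| Spacing $a$ | $h/a$ | Threshold $N_*$ | Exact gate (Theorem 2) | Linear cancellation (Proposition 1) |
|---|---|---|---|---|
| 25 μm | 10 | 8.9 ms | < 72 ms | > 0.6 s |
| 12.5 μm | 20 | 18 ms | < 143 ms | > 2.6 h |
| 5 μm | 50 | 45 ms | < 360 ms | > $6\times10^{16}$ s |

The single-qubit figures of Ref. [2] can also be compared with this model. An exposure with the bias along $x$, placed between global $\pi/2$ pulses, is a Ramsey sequence with oscillation rate $\nu\kappa/h$. This is the largest rate the near field allows. The klystron drive of Ref. [1] gives $J_1(0.5)\,\nu\kappa/h$, so the gain is about 4.1, compared with about 2 in Ref. [2].

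By Eq. (9), the beam-induced damping of these oscillations is $\nu[1-\cos(\kappa/h)]$, or about $10^{-3}\,\mathrm s^{-1}$ at 50 nA and 70 nm. This figure excludes intrinsic decoherence and microwave phase noise. The initial decay exponents fitted in Ref. [2], 4332 and 11770, exceed the values 57 and 923 with which they are compared there. As printed, they describe faster decay rather than slower decay.

The threshold is not specific to electron beams. Consider a linear field gradient with frequency step $\Delta\omega$ between sites, together with arbitrary global control. The proofs of Theorems 1 and 4 apply with $\lambda_j=j$ and $H=\infty$. They show that every finite chain can be addressed exactly in a time below $4\pi/\Delta\omega$, and that no shorter time works for all lengths.

The results have several limitations.

- Exactness holds within the model of Sec. III. We have not included spin–spin interactions, finite pulse duration, position or dose errors, electric-field effects, or resonator fluctuations. Dipolar coupling in particular would need separate decoupling for NV centers tens of nanometers apart.
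- The constructions need a bias field that can be switched between two directions. Multilevel qubits such as $^{41}$K and NV$^-$ require their own coupling matrix elements.
- Theorem 4 is asymptotic, and its proof gives no values for $\varepsilon_0$, $H_0$ or $M_0$. Proposition 2 is the explicit bound at finite size.
- For strictly zero crosstalk on arbitrarily long chains, the optimal asymptotic constant lies between 1 and 8. We have not determined it.

## VI. Conclusion

An electron beam and a uniform resonator can address a single spin in an arbitrarily long chain with no crosstalk, even when the spacing is far smaller than the distance to the beam. The required dose is quadratic in that distance, whereas linear field cancellation needs an exponential dose. For vanishing crosstalk, the optimal dose is asymptotically $2\pi h^2/(r_ea)$ for every nontrivial gate. Natural next steps are to make the sequences robust to calibration errors and to combine them with dipolar decoupling.
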